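\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition*}{Definition}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\eps{\varepsilon}
\def\qed{$\blacksquare$}
\DeclareMathOperator{\sgn}{sgn}

\title{On the Euclidean minimum of an ideal class\\ in a real quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McGown proved that the $S$-Euclidean minimum of an ideal class is rational when $\#S\geq 3$. For real quadratic fields and $\#S=2$, this is a conjecture of Barnes and Swinnerton-Dyer. We prove that conjecture, including the isolation of the minimum, for almost all classes of forms whose partial quotients are at least a large absolute constant. We also prove it for families of ideal classes of maximal orders having any even period length $n\geq 6$.
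\end{abstract}

\section{Introduction}\label{S:intro}

Let $K$ be a number field, $S$ a finite set of primes containing the infinite ones, and $\mathfrak a$ a nonzero ideal of $\O_S$. The $S$-Euclidean minimum of the class of $\mathfrak a$ is
$$
M_{\mathfrak a}^S=\sup_{\xi\in K}\,\inf_{\gamma\in\mathfrak a}\frac{N_S(\xi-\gamma)}{N_S(\mathfrak a)}\,.
$$
Extending a theorem of Cerri~\cite{cerri}, McGown~\cite{mcgown} showed that when $\#S\geq 3$ this supremum is taken at a point of $K$, even if $\xi$ is allowed to range over $\prod_{v\in S}K_v$. In particular it is rational. Shapira and Wang~\cite{sw} obtained isolation results in higher rank. These proofs all need two independent units.

We consider real quadratic fields with $\#S=2$, where there is only one. Let $f$ be a primitive integral binary quadratic form of nonsquare discriminant $\Delta>0$, and put
$$
m_f(P)=\inf_{P'\in\Z^2}|f(P-P')|\,,\qquad \overline M_f=\sup_{P\in\R^2}m_f(P)\,.
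$$
Call $f$ \emph{good} if $\overline M_f=m_f(P_0)$ for some $P_0\in\Q^2$, and $\overline M_f$ is an isolated point of $m_f(\R^2)$. Barnes and Swinnerton-Dyer~\cite{bsd} conjectured that every $f$ is good. When $\Delta$ is fundamental, $f$ is the normalized norm form of an ideal $\mathfrak a$ of $\O_K$. If such an $f$ is good, then the conclusion of McGown's theorem holds for $\mathfrak a$ with $\#S=2$.

Let $\eps_f>1$ be the least unit of norm $1$ in the order of discriminant $\Delta$. Let $N_R(X)$ count the classes of forms with $\eps_f\leq X$ whose continued fraction period has all partial quotients $\geq R$. Let $E_R(X)$ count those among them that are not good.

\begin{theorem}\label{T:1}
There are absolute constants $R_0$ and $c>0$ such that, for each $R\geq R_0$ and all sufficiently large $X$,
$$
N_R(X)\geq X\qquad\text{and}\qquad E_R(X)\leq X^{-c/\log R}\,N_R(X)\,.
$$
\end{theorem}

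Theorem~\ref{T:1} allows all discriminants, as the conjecture does, and we do not know how many of those counted are fundamental. A second argument, in which one partial quotient is very large, reaches maximal orders.

\begin{theorem}\label{T:2}
Let $n\geq 6$ be even and let $A$ be large in terms of $n$. Fix an even integer $a_1$ with $|a_1-2A/5|\leq 2$ and integers $a_2,\dots,a_{n-1}\in[A,1.01A]$ with $a_2$ even and $a_3$ odd. The form with period $(a_0,\dots,a_{n-1})$ is good for all $a_0$ outside a set of upper density $O(1/A)$.

Moreover, given $a_1,\dots,a_{n-2}$, one can choose $a_{n-1}$ so that, for a set of $a_0$ of lower density at least $1/4$, the form is good and has fundamental discriminant.
\end{theorem}

To our knowledge, the conjecture was previously known for individual forms and for special families; see \cite{bsd,barnes} and the discussion in~\cite{ramsey}. The closest general result is due to Pinner~\cite{pinner2}, who proved isolation whenever the negative continued fraction has period two. Our coordinates are a version of the divided cells of Barnes and Swinnerton-Dyer and of the centered digit expansions in~\cite{pinner1}. The idea of closing up an orbit at an essentially unique extremal point appears in Moreira's work~\cite{moreira} on minima of generic dynamical spectra. There one may perturb the function being optimized, which is not possible here.

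We do not prove the full conjecture. The constant $R_0$ is enormous, forms with small partial quotients are not treated, and we say nothing about the other fields with $\#S=2$.

\section{Main idea and setup}\label{S:setup}

A \emph{word} is a sequence $(a_0,\dots,a_{n-1})$ of integers $\geq R$, with $n$ even, extended periodically. Throughout, $R$ is sufficiently large and implied constants are absolute. Set
$$
\theta_k=[0;a_k,a_{k+1},\dots],\quad \phi_k=[0;a_k,a_{k-1},\dots],\quad D_k=1+\theta_k\phi_{k-1}\,.
$$
Let $V$ be the plane of real sequences satisfying $U_{k+1}=a_kU_k+U_{k-1}$, and let $\Lambda$ be the lattice of integral ones. Points of $\Q\Lambda$ are called rational. Define
$$
x_k(U)=U_k+\theta_kU_{k-1}\,,\qquad y_k(U)=U_{k-1}-\phi_{k-1}U_k\,.
$$
One checks that
\begin{equation}\label{E:xy}
x_{k+1}=\frac{x_k}{\theta_k},\quad y_{k+1}=-\phi_ky_k,\quad U_k=\frac{x_k-\theta_ky_k}{D_k},\quad U_{k-1}=\frac{y_k+\phi_{k-1}x_k}{D_k},
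\end{equation}
and that $Q=|x_ky_k|/D_k$ does not depend on $k$. The Galois conjugate of $\theta_0$ is $-1/\phi_{-1}$. Hence
\begin{equation}\label{E:conj}
y_0=-\phi_{-1}\,\overline{x_0}\quad\text{on rational points,}
\end{equation}
and $Q=|f(U_0,U_{-1})|/\sqrt\Delta$, where $f$ is the form with the given period. We call the word good if $f$ is.

The shift $(gU)_k=U_{k+n}$ preserves $\Lambda$ and $Q$. It multiplies $x_k$ by $\lambda=(\theta_0\cdots\theta_{n-1})^{-1}\geq R^n$ and $y_k$ by $\lambda^{-1}$. If $n$ is the least even period, then $\lambda=\eps_f$.

A \emph{grid} is a coset $\Gamma\in V/\Lambda$. The function $m(\Gamma)=\inf_\Gamma Q$ is $g$-invariant and upper semi-continuous, so it has a maximum $M$. Grids with $m(\Gamma)=M$ are \emph{extremal}. A point $z$ of an extremal grid is \emph{critical} if $Q(z)=M$.

We will show that, for most words, the points at which $Q$ is nearly $M$ are nearly unique up to $g$ and the signs of their coordinates. This lets us close up pieces of an extremal grid into periodic grids. Comparing these periodic grids with $M$ forces every critical point to be rational. The result is the following theorem, from which Theorem~\ref{T:1} will follow. It applies, for instance, to the uniform distribution on $[R,2R)$.

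\begin{theorem}\label{T:3}
Let $a_0,\dots,a_{n-1}$ be independent copies of a random integer $a\geq R$. Suppose that each value has probability at most $1/R$, that $a$ is odd with probability at least $2/5$, and that
\begin{equation}\label{E:moment}
\mathbb E\,(a/R)^{B/\log R}\leq 3\,,\qquad B=3\cdot10^5.
\end{equation}
Then the word fails to be good with probability $O(e^{-c_0n})$, where $c_0>0$ is absolute.
\end{theorem}

\section{Preliminary Results}\label{S:prelim}

Given a grid, define $v_k\in(-\frac12,\frac12]$ by $U_k\equiv\frac12+v_k\pmod 1$ for its points $U$. Its \emph{digits} are
$$
t_k=a_kv_k+v_{k-1}-v_{k+1}\in\tfrac12a_k+\Z\,.
$$
The numbers $p_k=v_k+\theta_kv_{k-1}$ and $q_k=v_k-\phi_kv_{k+1}$ satisfy
\begin{equation}\label{E:pq}
p_k=\theta_k(t_k+p_{k+1})\,,\qquad q_k=\phi_k(t_k-q_{k-1})\,.
\end{equation}
The four \emph{corners at position $k$} are the points of the grid with $U_k=v_k-s/2$ and $U_{k-1}=v_{k-1}-s'/2$, where $s,s'=\pm1$. They have
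\begin{equation}\label{E:corner}
x_k=p_k-\tfrac12(s+s'\theta_k)\,,\qquad y_k=q_{k-1}-\tfrac12(s'-s\phi_{k-1})\,.
\end{equation}

\begin{lemma}\label{L:corners}
\begin{enumerate}
\item If $|v_k|\leq1/100$ for all $k$, then the corners have $Q<0.27$ and all other points have $Q>1/3$.
\item Any sequence $t_k\in\frac12a_k+\Z$ with $t_k=O(a_k/R)$ is the digit sequence of a unique grid, and this grid has $v_k=O(1/R)$.
\item We have $M=\frac14+O(1/R)$. Every extremal grid has $v_k=O(1/R)$ and $t_k=O(a_k/R)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
(1) The bound for corners is immediate. Let $U$ be any other point. Each $|U_k|$ lies in $[0.49,0.51]$ or is at least $1.49$. Choose $k$ with $|U_k|$ minimal; this is possible by \eqref{E:xy}, since $U_k$ cannot tend to $0$. As $U$ is not a corner, $|U_{k\pm1}|\geq1.49$. Thus $|x_{k+1}|$ and $|y_k|$ are at least $1.49(1-1/R)$. With $b=D_k/\theta_k$ we have $x_{k+1}-y_k=bU_k$ and $Q=|x_{k+1}y_k|/b$. One of the two factors is at least $0.245\,b$, so $Q>1/3$.

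(2) The map $v_k\mapsto(t_k+v_{k+1}-v_{k-1})/a_k$ is a contraction on bounded sequences. Its fixed point is $O(1/R)$, and $\frac12+v_k$ satisfies the defining recurrence of $V$ modulo $1$.

(3) Digits in $\{0,\frac12\}$ give $M\geq\frac14-O(1/R)$. In any grid, one corner at position $k$ has
$Q\leq(\frac12-|v_k|+\frac1{2R})(\frac12+\frac1{2R})$. The assertions follow.
\qed

\begin{lemma}\label{L:isolate}
If every critical point is rational, then the word is good.
\end{lemma}

\noindent\textbf{Proof.}
This is the classical isolation argument. A power of $g$ moves any point with $0<Q\leq1$ into a fixed compact set. By upper semi-continuity, critical points therefore exist, so $M$ is taken at a rational point.

Suppose that $m(\Gamma_i)<M$ and $m(\Gamma_i)\to M$. After applying powers of $g$ and passing to a subsequence, we find $z_i\in\Gamma_i$ with $Q(z_i)<M$ and $z_i\to z$. Then $z$ is critical, so some $g^N$ with $N\geq1$ fixes $z+\Lambda$. Write $z_i=z+e_i$. Adding $e_i$ decreases $|x_0|$ or $|y_0|$; say the former, the other case being symmetric. Choose $j\geq0$ so that
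$$
\tfrac12\lambda^{-N}<|x_0(g^{Nj}e_i)/x_0(z)|\leq\tfrac12\,.
$$
The point $z+g^{Nj}e_i$ lies in $g^{Nj}\Gamma_i$ and has $Q\leq M(1-\frac12\lambda^{-N})+o(1)$. This is a contradiction.
\qed

\section{Outline of the Proof}\label{S:outline}

In Theorem~\ref{T:3} we may assume $n\geq10^7$. Put
$$
\ell=\lfloor n/10^7\rfloor,\qquad \nu_0=10^3\ell,\qquad \nu_1=10^6\ell\leq n/10\,.
$$

\begin{definition*}
A word is \emph{tame} if every block of $\ell$ consecutive entries contains at least $\ell/3$ odd entries and satisfies $\prod(a_k/R)\leq R^{\ell/10^5}$.

A word is \emph{$\nu$-separated} if any two corners $z,z'$ of extremal grids, at positions $k,k'$, with $|Q(z)-Q(z')|\leq R^{-2\nu}$ satisfy
$$
k\equiv k'\pmod n\qquad\text{and}\qquad\bigl|\,|y_k(z)|-|y_{k'}(z')|\,\bigr|\leq R^{-\nu/100}.
$$
\end{definition*}

The two grids in this definition may differ. Since $|y_k(z)|=\frac12+O(1/R)$, the conclusion also gives $|x_k(z)|-|x_{k'}(z')|=O(R^{-\nu/100})$. For a tame word, an interval $I$ of at least $\ell$ indices, and any absolute constant $C$, we have
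\begin{equation}\label{E:tame}
\prod_{k\in I}(a_k/R)\leq R^{2|I|/10^5},\qquad\prod_{k\in I}Ca_k\leq R^{1.1|I|}.
\end{equation}

The next two propositions are proved in \S\ref{S:P1} and \S\ref{S:P2}.

\begin{proposition}\label{P:1}
If a word is tame, $\nu_0$-separated and $\nu_1$-separated, then all its critical points are rational.
\end{proposition}

\begin{proposition}\label{P:2}
Let $\nu\in\{\nu_0,\nu_1\}$. In the setting of Theorem~\ref{T:3}, the probability that the word is tame but not $\nu$-separated is at most $16n^2R^{-\nu/400}$.
\end{proposition}

\noindent\textbf{Proof of Theorem~\ref{T:3}.}
By Markov's inequality and \eqref{E:moment}, a given block violates the product bound with probability at most $3^\ell e^{-3\ell}$. By Hoeffding's inequality, it has fewer than $\ell/3$ odd entries with probability at most $e^{-2\ell/225}$. There are $n$ blocks. Now apply the two propositions and Lemma~\ref{L:isolate}.
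\qed

\vspace{1ex}

\noindent\textbf{Proof of Theorem~\ref{T:1}.}
Define $\sigma\in(1,2)$ by $\sum_{a\geq R}a^{-\sigma}=1$, and give $a$ the probability $a^{-\sigma}$. Comparison with an integral gives $R^{1-\sigma}\leq\sigma-1$, so $(\sigma-1)\log R\to\infty$ as $R\to\infty$. For $0\leq\gamma\leq(\sigma-1)/2$ we have
$$
\mathbb E\,(a/R)^\gamma\leq R^{-\sigma}+\frac{R^{1-\sigma}}{\sigma-1-\gamma}\leq3\,.
$$
Thus Theorem~\ref{T:3} applies once $R$ is large.

Put $L=\log X/\log R$. Since
$$
\textstyle\prod a_k\leq\lambda\leq(1+R^{-2})^n\prod a_k\,,
$$
a word with $\lambda\leq X$ has length $n\leq L$ and probability at least $X^{-\sigma}$. So $O(X^\sigma e^{-c_0L/10})$ such words have $n\geq L/10$ and are not good. To count the shorter words, take $\gamma=1/\log R$. Then $\sum_{a\geq R}a^{\gamma-\sigma}\leq9$, so their number is at most
$$
X^{\sigma-\gamma}\sum_{n<L/10}9^n=O(X^\sigma e^{-L/2})\,.
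$$
Hence $E_R(X)=O(X^\sigma e^{-c_1L})$ with $c_1>0$ absolute.

By the law of large numbers, at least $Y^{\sigma-o(1)}$ words have $\prod a_k\leq Y$. For $Y=Xe^{-L/R^2}$ they all have $\lambda\leq X$. At most $X^{\sigma/2+o(1)}$ of them are proper powers of words, and each class accounts for $O(L)$ of the others. Therefore $N_R(X)\geq X^{\sigma-o(1)}e^{-2L/R^2}$. Both assertions follow for large $R$.
\qed

\section{Proof of Proposition~\ref{P:1}}\label{S:P1}

Put $\kappa_0=R^{-2\nu_0}$ and $\kappa_1=R^{-2\nu_1}$. All corners of extremal grids with $Q\leq M+\kappa_0$ have positions in one residue class modulo $n$. After a cyclic shift of the word, we may take this class to be $0$. We now use $(x,y)=(x_0,y_0)$ as coordinates on $V$, and set $\mu=D_0M$.

\begin{lemma}\label{L:one}
At each position, an extremal grid has at most one corner with $Q\leq M+\kappa_0$.
\end{lemma}

\noindent\textbf{Proof.}
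Let $z,z'$ be two such corners at position $0$. For one choice of sign, $U=z\pm z'$ has $x(U)=O(R^{-10\ell})$ and $y(U)=O(1)$. By \eqref{E:xy} and \eqref{E:tame}, $U_i=O(1/R)$ for $0\leq i\leq\ell+1$. If $U=z-z'$, then $U$ is integral, so $U=0$. If $U=z+z'$, then $U_i=2v_i$ in this range, so $t_1=\dots=t_\ell=0$. Then $a_1,\dots,a_\ell$ are even, contrary to tameness.
\qed

\vspace{1ex}

Call a corner of an extremal grid \emph{deep} if $Q\leq M+\kappa_1$. Deep corners at position $0$ have the same $|x|$ and the same $|y|$, up to $O(R^{-10\nu_0})$. The gaps between the positions of the deep corners of a grid are uniformly bounded. Otherwise a limit of extremal grids would have $m\geq M+\kappa_1$, by Lemma~\ref{L:corners}.

Let $\Gamma$ be extremal, and let its deep corners be at positions $nh_j$, where $h_j$ increases with $j\in\Z$. Apply $g^{h_j}$ to the $j$th of them to obtain a corner $z_j$ at position $0$.

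\subsection{Closing up}

Fix $j$, and write
$$
z=z_j=(x,y),\quad z'=z_{j+1}=(x',y'),\quad h=h_{j+1}-h_j,\quad T=\lambda^{-h}\leq R^{-n}.
$$
Then $\beta=g^{-h}z'-z$ lies in $\Lambda$. Put $\alpha=\sgn(xx')$ and $\alpha'=\sgn(yy')$. Let $\omega=\alpha$ if $\alpha=\alpha'$, and $\omega=1$ otherwise. The equation $g^h(w+\beta)=\omega w$ has the solution
\begin{equation}\label{E:w}
w=w_j=\left(\frac{x-Tx'}{1-\omega T}\,,\ \frac{\omega(y'-Ty)}{1-\omega T}\right).
\end{equation}
This point is rational. Since $h$ and $\beta$ are bounded, only finitely many points $w$ arise.

\begin{lemma}\label{L:close}
We have $Q(w)\leq M$. If equality holds, then $w+\Lambda$ is extremal.
\end{lemma}

\noindent\textbf{Proof.}
We show that every corner of $w+\Lambda$ at a position $i$ with $-3\nu_0<i\leq nh-3\nu_0$, other than $w$ itself, has $Q>M$. Our comparisons with extremal grids will also show that $|v_i|\leq1/100$ in this range. As $g^h(w+\Lambda)=\pm(w+\Lambda)$, the range is a full period, and the lemma then follows from Lemma~\ref{L:corners} and $m(w+\Lambda)\leq M$.

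First let $3\nu_0\leq i\leq nh-3\nu_0$. The vector $e=w-z$ has $x(e)=O(T)$ and $y(e)=O(1)$. Hence $x_i(e)=O(R^{-(nh-i)})$ and $y_i(e)=O(R^{-i})$. The corners of $w+\Lambda$ and of $z+\Lambda$ at position $i$ therefore have values differing by $O(R^{-\min(i,nh-i)})$. If $n\nmid i$, the latter values exceed $M+\kappa_0$, while the error is $O(R^{-3\nu_0})$. If $n\mid i$, they exceed $M+\kappa_1$, while the error is $O(R^{-n})$.

Now let $|i|<3\nu_0$. We have $w=(x,\omega y')+O(T)$. If $\alpha=\alpha'$, the coordinates of $w$ have the same signs as those of $z$. If $\alpha\neq\alpha'$, all four sign patterns occur among $\pm z,\pm z'$. In either case there is a deep corner $z^*$ at position $0$ with $w-z^*=O(R^{-10\nu_0})$. By \eqref{E:tame}, the corners of $w+\Lambda$ and of $z^*+\Lambda$ at position $i$ have values differing by $O(R^{-6\nu_0})$. Apart from $Q(z^*)$, the latter values exceed $M+\kappa_0$, by Lemma~\ref{L:one}.
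\qed

\begin{lemma}\label{L:monotone}
The sequence $\psi_j=|x(z_j)/y(z_j)|$ is nondecreasing. If $\psi_j=\psi_{j+1}$, then $z_j=w_j$. As $j\to\pm\infty$ we have $z_j-w_j\to0$, and $w_j$ is critical for large $|j|$.
\end{lemma}

\noindent\textbf{Proof.}
Put $N=|xy|$, $N'=|x'y'|$ and
$$
u=\sqrt{\psi_j/\psi_{j+1}}=|xy'|/\sqrt{NN'}\,.
$$
Then $N,N'\geq\mu$. Multiplying out \eqref{E:w} gives
$$
(1-\omega T)^2D_0\,Q(w)=\Phi(u,N,N'):=u\sqrt{NN'}-T(\alpha'N+\alpha N')+\alpha\alpha'T^2\frac{\sqrt{NN'}}u\,.
$$
All arguments are very close to $(1,\mu,\mu)$, and $\mu=\frac14+O(1/R)$. In this region the three partial derivatives of $\Phi$ lie between $1/5$ and $1$. By Lemma~\ref{L:close},
\begin{equation}\label{E:Phi}
\Phi(u,N,N')\leq(1-\omega T)^2\mu\leq(1-\alpha T)(1-\alpha'T)\mu=\Phi(1,\mu,\mu)\,,
\end{equation}
and the second inequality is strict if $\alpha\neq\alpha'$. It follows that $u\leq1$, and that
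$$
0\leq\Phi(1,\mu,\mu)-\Phi(u,N,N')\leq(1-u)-\tfrac15(N+N'-2\mu)\,.
$$
The middle expression takes only finitely many values as $j$ varies.

Since $\psi_j$ is monotone and bounded above and below, $u\to1$ as $j\to\pm\infty$. For large $|j|$, equality must then hold throughout \eqref{E:Phi}, so $\alpha=\alpha'$ and $Q(w)=M$. Also $N$, $N'$ and $|xy'|$ all tend to $\mu$. Thus $z'-\omega z\to0$, and $w-z\to0$ by \eqref{E:w}. If $u=1$, the same reasoning gives $w=z$.
\qed

\subsection{An application of Galois conjugation}

\noindent\textbf{Proof of Proposition~\ref{P:1}.}
Let $z$ be critical and $\Gamma=z+\Lambda$. Then $z$ is a deep corner, and we may assume $z=z_0$ and $h_0=0$.

By Lemma~\ref{L:monotone}, as $i\to\pm\infty$ the grids $g^i\Gamma$ approach a finite $g$-invariant set of rational extremal grids. For large $i$, write $g^i\Gamma=\Gamma_i+e_i$ with $\Gamma_i$ in this set and $e_i\to0$. By continuity, $\Gamma_{i+1}=g\Gamma_i$ and $e_{i+1}=ge_i$ eventually, which forces $x(e_i)=0$. The same argument applies as $i\to-\infty$. We obtain rational points $\zeta^+,\zeta^-$ in extremal grids with
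$$
x(z)=x(\zeta^+)\,,\qquad y(z)=y(\zeta^-)\,.
$$

Write $\xi^\pm=x(\zeta^\pm)\in\Q(\sqrt\Delta)$ and $\mu'=\mu/\phi_{-1}$. Some $w_j$ is critical, so $\mu'$ is rational by \eqref{E:conj}. As $Q(z)=M$, we have $\xi^+\overline{\xi^-}=\pm\mu'$. Multiplying this equation by its conjugate gives
$$
|\xi^+\overline{\xi^+}|\cdot|\xi^-\overline{\xi^-}|=\mu'^2.
$$
Each factor on the left is at least $\mu'$, because the grids are extremal. Hence both equal $\mu'$, and $\xi^+=\pm\xi^-$. So $\zeta^+=\pm\zeta^-$, and these points have the same $|x|$ and $|y|$ as $z$. In particular they are deep corners at position $0$.

For a rational extremal grid, the sequence in Lemma~\ref{L:monotone} is monotone and periodic, hence constant. For the grids of $\zeta^\pm$ its value is $|x(z)/y(z)|=\psi_0$. When $j$ is large and positive (or negative), $w_j$ is a deep corner at position $0$ of a $g$-translate of $\zeta^++\Lambda$ (or $\zeta^-+\Lambda$). It follows that $\psi_j\to\psi_0$ in both directions. Thus $\psi_j$ is constant, and $z=w_0$ is rational.
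\qed

\section{Proof of Proposition~\ref{P:2}}\label{S:P2}

Two corners with nearly equal values will give a bounded solution of an expanding recurrence. We first show that such a solution restricts many of the partial quotients.

\begin{lemma}\label{L:rigid}
Let the word be tame and let $J=\{k+1,\dots,k+\nu\}$. For $i\in J$, let $t_i,t_i'\in\frac12a_i+\Z$ be $O(a_i/R)$. Suppose that $r=O(1/R)$, or that $R^{-\nu/100}\leq\bigl||r|-1\bigr|=O(1/R)$. Suppose also that
\begin{equation}\label{E:c}
c_{i+1}=a_ic_i+c_{i-1}+t_i-rt_i'
\end{equation}
for $i\in J$, and that $|c_i|\leq\frac12$ for $k\leq i\leq k+\nu+1$. Then at least $\nu/100$ indices $i\in J$ are \emph{rigid}, meaning that $c_i\neq0$ and $|c_{i+1}|\leq R^{1/2}|c_i|$.
\end{lemma}

\noindent\textbf{Proof.}
Changing the signs of $r$ and the $t_i'$ if necessary, assume $r\geq0$. Put
$$
\rho=\min(|1-r|,\tfrac12)\,,\qquad E_i=\max(|c_{i-1}|,|c_i|,\rho)\,.
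$$
Then $R^{-\nu/100}\leq E_i\leq\frac12$. We claim that
\begin{equation}\label{E:drop}
E_i\leq4a_iE_{i+1}\,.
\end{equation}
Write $t_i-rt_i'=(t_i-t_i')+(1-r)t_i'$. The last term is at most $2\rho a_i$ in absolute value. If $t_i=t_i'$, then \eqref{E:c} gives $|c_{i-1}|\leq4a_iE_{i+1}$. Otherwise $|t_i-t_i'|\geq1$, and \eqref{E:c} gives $\frac12\leq4a_iE_{i+1}$. This proves the claim.

Call $i$ \emph{active} if $a_i$ is odd and $a_i\leq R^{5/4}$. By tameness, at least $\nu/4$ indices in $J$ are active. For such an index, $t_i$ and $t_i'$ are nonzero and $O(R^{1/4})$. Under either hypothesis on $r$, this gives $|t_i-rt_i'|\geq\rho/2$.

Consider a maximal run $i_1\leq i\leq i_2$ of indices in $J$ that are not rigid, and suppose that $d$ of them are active. Throughout the run, $|c_{i+1}|\geq R^{1/2}|c_i|$. We claim that
\begin{equation}\label{E:run}
E_{i_2+1}\geq R^{d/2-3}E_{i_1+1}\,.
\end{equation}
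This is clear if $d\leq1$. Otherwise let $i$ be the second active index of the run. By \eqref{E:c}, $\rho/2\leq(a_i+2)|c_{i+1}|$. Since also $|c_{i+1}|\geq|c_{i_1+1}|\geq|c_{i_1}|$, we get $|c_{i+1}|\geq R^{-2}E_{i_1+1}$. At least $d-2$ steps remain in the run, and \eqref{E:run} follows.

Let $G$ be the number of rigid indices, so that there are at most $G+1$ runs. Apply \eqref{E:drop} at each rigid index and at the first index of each run, and apply \eqref{E:run} to the rest of each run. Using \eqref{E:tame} and taking logarithms to base $R$, we obtain
$$
-\frac\nu{100}+\frac12\Bigl(\frac\nu4-G\Bigr)-3(G+1)-2(2G+1)-\frac{2\nu}{10^5}\leq0\,.
$$
Since $\nu\geq1000$, this implies $G\geq\nu/100$.
\qed

\vspace{1ex}

\noindent\textbf{Proof of Proposition~\ref{P:2}.}
Suppose that a tame word has corners $U,U'$, at positions $k,k'$, which violate $\nu$-separation. After applying powers of $g$, and interchanging the corners if necessary, we may assume $0\leq k<n$ and $0\leq k-k'\leq n/2$. Let $v_i,t_i$ and $v_i',t_i'$ belong to the two grids. Let $J$ be as in Lemma~\ref{L:rigid}.

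\vspace{1ex}

\noindent\textbf{Step 1: A bounded solution.}
If $k-k'\leq2\nu$, put
$$
r=\pm y_k(U')/y_k(U)\,,\qquad Z=U-rU'.
$$
If $k-k'>2\nu$, let $F\in V$ have $(F_{k-1},F_k)=(\phi_{k-1},1)$, so that $x_k(F)=D_k$ and $y_k(F)=0$. In this case put
$$
r=0\,,\qquad Z=U\mp\frac{Q(U')}{y_k(U)}F\,.
$$
In both cases the inequality $|Q(U)-Q(U')|\leq R^{-2\nu}$ lets us choose the sign so that $x_k(Z)=O(R^{-2\nu})$. Also $y_k(Z)=O(1)$.

If $k'<k$, then $r=O(1/R)$ by \eqref{E:xy}. If $k'=k$, the failure of separation gives $R^{-\nu/100}\leq||r|-1|=O(1/R)$. The sequence
$$
c_i=Z_i-v_i+rv_i'
$$
satisfies \eqref{E:c}. By \eqref{E:xy} and \eqref{E:tame}, $c_{k-1}=O(1)$ and $c_i=O(1/R)$ for $k\leq i\leq k+\nu+1$.

\vspace{1ex}

\noindent\textbf{Step 2: Records.}
The \emph{record} of the pair consists of the positions $k,k'$, the signs $s,s'$ of each corner, and the digits
$$
t_i\quad(k-2\nu\leq i\leq k+\nu)\,,\qquad t_i'\quad(k'-2\nu\leq i\leq k'+3\nu)\,.
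$$
There are at most $9\nu$ digits. By Lemma~\ref{L:corners} and \eqref{E:tame}, the product of $1+|2t|$ over these digits $t$ is at most $Y=C^\nu R^{18\nu/10^5}$, with $C$ absolute. Since $\sum_{b\in\Z}(1+|b|)^{-2}<3$, at most $3^{9\nu}Y^2$ sequences of digits are possible. The number of records is therefore at most $16n^2R^{\nu/2000}$.

Now consider two tame words that agree outside $J$ modulo $n$ and have violating pairs with the same record. We claim that their triples $(r,c_{k-1},c_k)$ agree up to $O(R^{-2\nu})$.

As $\nu\leq n/10$, the words agree at all indices from $k'-2\nu$ to $k$. Their values of $\phi_i$ then have ratio $1+O(R^{-2(i-k'+2\nu)})$ in this range. By \eqref{E:pq} and \eqref{E:corner}, their values of $y_k(U)$ agree up to $O(R^{-2\nu})$, as do those of $y_{k'}(U')$.

If $k-k'\leq2\nu$, the two values of $r$ thus have ratio $1+O(R^{-2\nu})$. Moreover
$$
c_i=(U_i-v_i)-r(U_i'-v_i')\,.
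$$
For $i=k-1,k$, the two bracketed terms are determined exactly by the record and the common entries, and both summands are $O(1)$. The claim follows in this case.

If $k-k'>2\nu$, then \eqref{E:pq} and \eqref{E:corner} also determine $Q(U')$ up to $O(R^{-2\nu})$. The claim now follows from the definition of $Z$.

\vspace{1ex}

\noindent\textbf{Step 3: The probability of a record.}
Fix a record and condition on the entries outside $J$. If some tame word with these entries has a violating pair with this record, choose one such pair and denote its triple by $(\tilde r,\tilde c_{k-1},\tilde c_k)$. For every choice of $(a_i)_{i\in J}$, continue $\tilde c_i$ by \eqref{E:c}, using $\tilde r$ and the recorded digits. (When $k-k'>2\nu$ we have $\tilde r=0$, and we use $t_i$ in place of $t_i'$.)

Suppose the resulting word is tame and has a violating pair with the given record. By Step 2 and \eqref{E:tame},
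$$
\tilde c_i-c_i=O(R^{-2\nu}R^{1.1(\nu+1)})\qquad(k\leq i\leq k+\nu+1)\,.
$$
So Lemma~\ref{L:rigid} applies to $\tilde c$, and at least $\nu/100$ indices are rigid.

Reveal the entries $a_i$, $i\in J$, in order. The earlier entries determine $\tilde c_{i-1}$ and $\tilde c_i$. Hence at most $2R^{1/2}+1$ values of $a_i$ make $i$ rigid, and this has conditional probability at most $3R^{-1/2}$. Summing over the possible sets of rigid indices, we see that the record occurs with probability at most
$$
2^\nu(3R^{-1/2})^{\nu/100}\leq R^{-\nu/300}.
$$
Summing over the records completes the proof.
\qed

\section{Proof of Theorem~\ref{T:2}}\label{S:T2}

Take $R=a_1$. All entries other than $a_0$ are fixed, and $o(1)$ refers to $a_0\to\infty$. We determine the extremal grids in three steps and then apply a sieve.

\vspace{1ex}

\noindent\textbf{Step 1: The admissible digits.}
In a grid with all $v_k=O(1/A)$, we have $v_k=t_k/a_k+O(A^{-2})$. By \eqref{E:corner}, the largest value of $1-4Q$ on the corners at position $k$ is
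$$
\max_\pm\Bigl(2|v_k\pm v_{k-1}|\mp\bigl(a_k^{-1}-a_{k-1}^{-1}\bigr)\Bigr)+O(A^{-2})\,.
$$
Digits in $\{0,\frac12\}$ show that $1-4M\leq a_1^{-1}+O(A^{-2})$, and $a_1^{-1}=2.5/A+O(A^{-2})$.

Apply this to each period of an extremal grid. Position $1$ forces $v_1-v_0=O(A^{-2})$, then $t_1=0$, and hence $v_0=O(A^{-2})$. Position $2$ forces $t_2=0$, as $a_2$ is even. The remaining positions force
$$
|t_{k-1}|+|t_k|\leq1\quad(3\leq k\leq n-1)\,,\qquad|t_{n-1}|\leq\tfrac12\,.
$$
Let $\mathcal T$ be the finite set of digit blocks $(t_1,\dots,t_{n-1})$ satisfying these conditions.

Conversely, suppose all blocks of a grid lie in $\mathcal T$ and $v_{jn}=O(A^{-2})$ for all $j$. Then every corner has $1-4Q<2.1/A$, except for the two with $ss'=-1$ at each position $jn+1$. By \eqref{E:corner} and Lemma~\ref{L:corners}, $4D_1m(\Gamma)=\inf_j\Phi_j$, where
$$
\Phi_j=(1-\theta_1)(1+\phi_0)-4p^{(j)}q^{(j)}-2\bigl|(1+\phi_0)p^{(j)}-(1-\theta_1)q^{(j)}\bigr|
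$$
and $p^{(j)}=p_{jn+1}$, $q^{(j)}=q_{jn}$.

\vspace{1ex}

\noindent\textbf{Step 2: The limit $a_0\to\infty$.}
Let $b$, $T$ and $P(t)$ be the limits of
$$
(1-\theta_1)^{-1},\qquad\theta_1\cdots\theta_{n-1}\,,\qquad\sum_{k=1}^{n-1}t_k\theta_1\cdots\theta_k\quad(t\in\mathcal T)\,.
$$
The function $P$ is injective, since the first differing digit dominates. Also $|P(t)|\asymp A^{-3}$, since $a_3$ is odd. So $|P|$ has a minimum $P^*>0$, taken at exactly two blocks $\pm t^*$, where $P(t^*)=P^*$. Put $p^*=P^*/(1+bT)$.

Let $P_j$ be the value of $P$ on the $j$th block of a grid as in Step 1. Then
$$
p^{(j)}=P_j+Tq^{(j+1)}+o(1)\,,\qquad\Phi_j\leq b^{-1}-4b\,(p^{(j)})^2-|q^{(j)}-bp^{(j)}|+o(1)\,.
$$
The blocks $(-1)^jt^*$, together with digits $t_{jn}=(-1)^j(bp^*a_0+O(1))$, give $\Phi_j=b^{-1}-4b\,p^{*2}+o(1)$ for all $j$. An extremal grid therefore satisfies
$$
4b\,(p^{(j)})^2+|q^{(j)}-bp^{(j)}|\leq4b\,p^{*2}+o(1)\,.
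$$
This gives $|p^{(j)}|\leq p^*+o(1)$. It also gives $|q^{(j)}|\leq bp^*+o(1)$, because $bx+4b(p^{*2}-x^2)$ increases on $[0,p^*]$. Hence
$$
p^*+o(1)\geq|p^{(j)}|\geq|P_j|-T|q^{(j+1)}|-o(1)\geq P^*-bTp^*-o(1)=p^*-o(1)\,.
$$
All these inequalities are thus equalities up to $o(1)$. For large $a_0$ it follows that $|P_j|=P^*$, that $q^{(j+1)}$ and $P_j$ have opposite signs, and that $q^{(j)}$ and $P_j$ have the same sign. After negating the grid if necessary, its $j$th block is $(-1)^jt^*$.

\vspace{1ex}

\noindent\textbf{Step 3: The remaining digit.}
With these blocks fixed, \eqref{E:pq} expresses $p^{(j)}$ and $q^{(j)}$ as affine functions of the digits $t_{in}$, which we temporarily allow to be real. Let $\tau$ be the real number for which $t_{jn}=(-1)^j\tau$ makes the absolute value in $\Phi_j$ vanish. Let $\Phi^*$ be the resulting value of $\Phi_j$. The coefficients of the linear equation for $\tau/a_0$ are analytic in $1/a_0$, so
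$$
\tau=bp^*a_0+c_2+o(1)
$$
for a constant $c_2$.

For an actual grid, write $t_{jn}=(-1)^j(\tau+d_j)$ and $d=\sup|d_j|$. By \eqref{E:pq}, this changes $(-1)^jq^{(j)}$ by $(d_j+O(d/A))/a_0$ and changes $p^{(j)}$ by $O(d/(Aa_0))$. Consequently
$$
\inf_j\Phi_j=\Phi^*-\frac{2d}{a_0}\bigl(1+O(1/A)\bigr)\,.
$$
Suppose $\tau$ is within $\frac12-C/A$ of $\frac12a_0+\Z$, where $C$ is a large absolute constant. Then in an extremal grid every $\tau+d_j$ must be the point of $\frac12a_0+\Z$ nearest to $\tau$. The digits are periodic, so every extremal grid is rational, and the word is good by Lemma~\ref{L:isolate}.

On each parity class of $a_0$, the number $\tau$ is asymptotic to an arithmetic progression with difference $2bp^*\asymp A^{-3}$. The condition on $\tau$ therefore fails on a set of upper density $O(1/A)$.

\vspace{1ex}

\noindent\textbf{Step 4: Fundamental discriminants.}
Write
$$
\prod_{k=1}^{n-1}\begin{pmatrix}a_k&1\\1&0\end{pmatrix}=\begin{pmatrix}K_0&K_1\\K_2&K_3\end{pmatrix}.
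$$
The matrix of the whole word has trace $\Theta=a_0K_0+K_1+K_2$. If $\Theta^2-4$ is squarefree, it is the discriminant of our form and is fundamental.

Since $K_1K_2\equiv1\pmod{K_0}$, any prime dividing both $K_0$ and $\Theta^2-4$ divides $K_1^2-1$. Now $K_0=a_{n-1}K_1+K_4$, where $K_1$ and $K_4$ do not depend on $a_{n-1}$. Requiring $\gcd(K_0,K_1^2-1)=1$ thus excludes one residue class of $a_{n-1}$ modulo each prime dividing $K_1^2-1$. As $K_1^2-1\leq A^{2n}$, inclusion--exclusion provides a suitable $a_{n-1}\in[A,1.01A]$ when $A$ is large in terms of $n$.

With this choice, no prime dividing $K_0$ divides $\Theta^2-4$. For every other prime $p$, the trace $\Theta$ runs through all residues modulo $p^2$ as $a_0$ varies. The elementary squarefree sieve for the linear polynomials $\Theta\pm2$ shows that $\Theta^2-4$ is squarefree for a set of $a_0$ of density at least
$$
\frac12\prod_{p>2}\Bigl(1-\frac2{p^2}\Bigr)>0.3\,.
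$$
Removing the exceptional set from Step 3 leaves lower density at least $1/4$.
\qed

\end{document}
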